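\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist{noitemsep,topsep=1mm,leftmargin=3em}

\title{\bf The Thue choice number of trees of given pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Thue choice number of a graph is the least $\ell$ such that its vertices can be colored from any lists of size $\ell$ with no path reading a word of the form $ww$. G\k{a}gol, Joret, Kozik, and Micek bounded this number for trees of pathwidth $k$ by a doubly exponential function of $k$. We prove that its maximum over these trees is exactly $2k+1$ for every $k\geq200$, and lies between $2k+1$ and $2k+7$ for every $k\geq1$. The formula $2k+1$ fails for $k=1$.
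\end{abstract}

\section{Introduction}

A \emph{repetition} is a nonempty word of the form $ww$. Thue~\cite{Thue} found arbitrarily long words on three letters in which no block of consecutive letters is a repetition. Such words still exist when each letter must come from a prescribed list. This was proved for lists of size $4$ by Grytczuk, Przyby{\l}o, and Zhu~\cite{GPZ}, and recently for lists of size $3$ by Rosenfeld~\cite{R}.

Alon, Grytczuk, Ha{\l}uszczak, and Riordan~\cite{AGHR} carried the problem over to graphs. A path in a vertex-colored graph is \emph{repetitive} if its sequence of colors is a repetition, and the coloring is \emph{nonrepetitive} if there is no such path. The \emph{Thue choice number} $\pi_l(G)$ is the least $\ell$ such that $G$ has a nonrepetitive coloring from every assignment of lists of size $\ell$ to its vertices. See Wood~\cite{Wood} for a survey.

Four colors suffice for every tree when all lists are equal~\cite{BGKNP}, but Fiorenzi, Ochem, Ossona de Mendez, and Zhu~\cite{FOOZ} showed that $\pi_l$ is unbounded on trees. Kozik and Micek~\cite{KM} gave the bound $O(\Delta^{1+\varepsilon})$ for trees of maximum degree $\Delta$. Dujmovi\'c, Joret, Kozik, and Wood~\cite{DJKW} asked for a bound in terms of pathwidth. G\k{a}gol, Joret, Kozik, and Micek~\cite{GJKM} provided one for trees, and showed that $\pi_l$ is unbounded on general graphs of pathwidth $2$. Their bound is doubly exponential in the pathwidth, and we know of no published improvement.

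We determine the best bound up to an additive constant for every value of the pathwidth, and exactly for all but finitely many values.

\begin{theorem}\label{thm:lower}
For every $k\geq1$, some tree $T$ of pathwidth at most $k$ has $\pi_l(T)\geq2k+1$.
\end{theorem}

\begin{theorem}\label{thm:all}
For every $k\geq1$, every tree $T$ of pathwidth at most $k$ has $\pi_l(T)\leq2k+7$.
\end{theorem}

\begin{theorem}\label{thm:exact}
For every $k\geq200$, every tree $T$ of pathwidth at most $k$ has $\pi_l(T)\leq2k+1$.
\end{theorem}

Theorem~\ref{thm:exact} needs some restriction on $k$, since there are trees of pathwidth $1$ that require four colors. The constant $200$ is not optimized, and we do not determine the exact maximum for $1\leq k<200$.

Our upper bounds start from two ideas of~\cite{GJKM}: a partition of the tree into simple pieces arranged in few levels, and the use of one \emph{guard} per level. As in~\cite{GJKM,KM}, long repetitions are detected through blocks that recur along a path leaving the root. In place of the iterated choice of sublists in~\cite{GJKM}, we color greedily in a single pass. Each guard forbids two colors at a vertex, and which two depends on the color of the parent of that vertex. The remaining repetitions are excluded at a total cost of four colors, using a potential function of the kind employed by Rosenfeld and Shen~\cite{RS} and Rosenfeld~\cite{R}. To reach $2k+1$, we arrange that whenever a vertex needs extra colors, some of its guards are partly redundant. The lower bound uses a device from~\cite{FOOZ,GJKM}, that of offering every possible list, together with an averaging argument.

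Section~\ref{sec:def} fixes the notation. Theorems~\ref{thm:lower}, \ref{thm:all}, and~\ref{thm:exact} are proved in Sections~\ref{sec:lower}, \ref{sec:all}, and~\ref{sec:exact}, respectively.

\section{Definitions}\label{sec:def}

We write $[a,b]$ for the set of integers $j$ with $a\leq j\leq b$, and $[n]$ for $[1,n]$. A \emph{path decomposition} of a graph is a sequence of nonempty vertex sets, called \emph{bags}, such that every edge lies in a bag and every vertex lies in a nonempty interval of bags. Its \emph{width} is the largest size of a bag minus one. The \emph{pathwidth} is the least width of a path decomposition.

All trees are finite and rooted, with the root at the top. The ancestor of $v$ at distance $j$ is denoted by $v^j$, so $v^1$ is the parent of $v$. A path is \emph{vertical} if each of its vertices is the parent of the next. Given a coloring $\phi$, a path $w_1\dots w_n$ \emph{reads} the word $\phi(w_1)\dots\phi(w_n)$. We write $x\sim y$ if $\phi(x)=\phi(y)$. A vertex $v$ \emph{avoids} a color $c$ if $\phi(v)\neq c$, and avoids a vertex $x$ if $v\not\sim x$. It \emph{copies} a pair $(x,y)$ of vertices if $v^1\sim x$ and $v\sim y$. A coloring requirement that mentions a nonexistent vertex is void.

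Let $P$ be a repetitive path on $2p$ vertices in a properly colored tree, so that $p\geq2$. Let $t_0$ be its top vertex, and direct $P$ so that $t_0$ is in the first half. The \emph{normal form} of $P$ is
\[
P=x_g\dots x_1\,t_0t_1\dots t_{p+i-1},\qquad g\geq0,\quad i\geq1,\quad g+i=p.
\]
Put $x_0=t_0$. The paths $x_0\dots x_g$ and $t_0\dots t_{p+i-1}$ are vertical, and
\begin{equation}\label{eq:twins}
t_{p+j}\sim t_j\quad(0\leq j<i),\qquad x_j\sim t_{p-j}\quad(0\leq j\leq g).
\end{equation}

\section{Lists of size $2k$}\label{sec:lower}

Let $\ell=2k$, let $n$ be large in terms of $k$, and let $N$ be large in terms of $k$ and $n$. We build a tree $T$ whose lists are $\ell$-subsets of $[N]$. Level $0$ is a vertical path $Q_0$ on $n$ vertices with pairwise disjoint lists. For $j\in[k-1]$, level $j$ is formed as follows: for every vertex $q$ of level $j-1$ and every sequence of $n$ lists, attach to $q$ a new vertical path on $n$ vertices carrying those lists. Finally, attach to every vertex of level $k-1$ one leaf for each possible list. These leaves form level $k$.

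Attaching trees of pathwidth at most $m$ to the vertices of a path gives pathwidth at most $m+1$. Indeed, add each vertex $q$ of the path to all bags of the trees attached to $q$, and concatenate the decompositions in order, inserting a bag for each edge of the path. Hence $T$ has pathwidth at most $k$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\phi$ is a nonrepetitive coloring of $T$ from these lists.

Fix a vertex $q$ of level at most $k-2$. Let $U$ be the set of words in $[N]^n$ read by none of the paths attached to $q$. Then $U$ contains no product of $n$ sets of size $\ell$. Such a set is small, as shown by Erd\H{o}s~\cite{E}; we recall the standard argument. Take independent uniform letters $c_{a,b}\in[N]$ for $a\in[n]$ and $b\in[\ell]$. Let $\rho_m$ be the probability that all words $c_{1,b_1}\dots c_{m,b_m}c_{m+1,1}\dots c_{n,1}$ lie in $U$. Conditioning on the letters with $a\neq m+1$ and applying Jensen's inequality gives $\rho_{m+1}\geq\rho_m^\ell$. Also $\rho_n\leq n\ell^2/N$, since this event forces $c_{a,b}=c_{a,b'}$ for some $a$ and $b\neq b'$. Thus
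\[
|U|/N^n=\rho_0\leq\varepsilon:=(n\ell^2/N)^{1/\ell^n}.
\]

Now choose $s_0,\dots,s_{k-1}\in[n]$ and $w_1,\dots,w_{k-1}\in[N]^n$ independently and uniformly. Given $Q_j$, let $e_j$ be its $s_j$-th vertex. If $j<k-1$, let $Q_{j+1}$ be the first path attached to $e_j$, in some fixed order, that reads $w_{j+1}$. If there is none, the experiment \emph{fails} and the remaining paths are undefined. It fails with probability at most $k\varepsilon$.

Let $y_j$ be the concatenation of the prefixes of $w_{j+1},\dots,w_{k-1}$ of lengths $s_{j+1},\dots,s_{k-1}$. In particular $y_{k-1}$ is empty. The variables $Q_j$, $s_j$, $y_j$ are independent. Given its length, $y_j$ is uniform, so it has the same distribution as its reverse $\overline{y}_j$.

Call a word \emph{visible from} $q$ if it is empty or is read by a vertical path starting at a child of $q$ on the next level. If the experiment succeeds, then $y_j$ is visible from $e_j$. By symmetry, with probability at least $1-k\varepsilon$ the vertex $e_j$ is defined and $\overline{y}_j$ is visible from it.

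Call a vertex $q$ of $Q_j$ \emph{blocked} if $y_j\phi(q)$ is not visible from $e_j$. Let $Z_j$ count the blocked neighbors of $e_j$ on $Q_j$, with $Z_j=0$ if $Q_j$ is undefined. For an edge $qq'$ of $Q_j$ and a word $y$, it cannot happen that $y\phi(q')$ is visible from $q$ and $\overline{y}\phi(q)$ is visible from $q'$, because some path would then read
\[
\phi(q')\,\overline{y}\,\phi(q)\;\phi(q')\,\overline{y}\,\phi(q).
\]
Therefore, conditionally on $Q_j$,
\[
\Pr[y_j\phi(q')\text{ is not visible from }q]+\Pr[y_j\phi(q)\text{ is not visible from }q']\geq1.
\]
Summing over the $n-1$ edges gives $\mathbb{E}Z_j\geq(1-1/n)(1-k\varepsilon)$.

Let $\mathcal G$ be the event that the experiment succeeds, every $s_j$ is at least $2$, the $kn$ colors on $Q_0,\dots,Q_{k-1}$ are distinct, and every $\overline{y}_j$ is visible from $e_j$. Its complement has probability at most $\eta:=k\varepsilon+k/n+(kn)^2/N+k^2\varepsilon$. Since $Z=\sum_jZ_j$ is at most $2k$, our choice of $n$ and $N$ gives
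\[
\mathbb{E}[Z\mathbf 1_{\mathcal G}]\geq k(1-1/n)(1-k\varepsilon)-2k\eta>k-1.
\]
Fix an outcome in $\mathcal G$ with $Z\geq k$.

Every $e_j$ is blocked as well. For $j=k-1$ this holds because $\phi$ is proper. For $j<k-1$, the first and last letters of $y_j$ differ. Paths below $e_j$ reading $\overline{y}_j$ and $y_j\phi(e_j)$ would thus start at different children of $e_j$, and would yield the repetition $y_j\phi(e_j)y_j\phi(e_j)$.

So there are $2k$ blocked vertices with distinct colors. Some leaf attached to $e_{k-1}$ has these colors as its list, and it receives the color of a blocked vertex $q$ of some $Q_j$. The path from $e_j$ to this leaf shows that $y_j\phi(q)$ is visible from $e_j$, a contradiction.
\end{proof}

For $k=1$ the bound is not tight. Attach a leaf to each vertex of a path $q_1\dots q_{10}$, and suppose this tree has a nonrepetitive $3$-coloring. As $q_1\dots q_6$ is not repetitive, $q_{j-1}\sim q_{j+1}$ for some $j\in[2,5]$. If $q_m$ has a second neighbor colored like $q_{m+1}$, then both $q_{m+2}$ and the leaf at $q_{m+1}$ must take the color missing from $q_mq_{m+1}$, so the same situation arises at $m+1$. Starting from $m=j$, we find that $q_j\dots q_{j+5}$ is repetitive, a contradiction.

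\section{Lists of size $2k+7$}\label{sec:all}

A \emph{fork} consists of a vertical path, the \emph{stem}, ending at a vertex $z$, together with two disjoint vertical paths $a_1a_2\dots$ and $b_1b_2\dots$, the \emph{legs}, starting at children of $z$. The legs may be empty. We use the names $z,a_j,b_j$ in whichever fork is under discussion.

A \emph{fork-partition} of a tree is a partition of its vertices into forks. An edge is \emph{heavy} if it lies in a fork, and \emph{light} otherwise. The lower end of a light edge is a \emph{light child} of the upper end. The \emph{level} $\lambda(v)$ is the number of light edges on the path from the root to $v$. The upper ends of these edges are the \emph{guards} of $v$. Thus $v$ has one guard of each level less than $\lambda(v)$. The next lemma is a variant of the path-partition lemma of~\cite{GJKM}.

\begin{lemma}\label{lem:partition}
For $k\geq1$, every tree $T$ of pathwidth at most $k$ has a fork-partition with all levels at most $k$, in which every vertex of level $k$ is childless and has as its parent either the vertex $z$ of a fork or a vertex of a leg.
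\end{lemma}

\begin{proof}
Take a path decomposition of width at most $k$, and a path $Q$ of $T$ from a vertex of the first bag to a vertex of the last. Since $Q$ meets every bag, the components of $T-V(Q)$ have pathwidth at most $k-1$. Let $z$ be the top vertex of $Q$. The union of $Q$ and the path from the root to $z$ is a fork $S$. If $k=1$, every vertex outside $S$ is a leaf with its parent in $Q$, and we make it a one-vertex fork. If $k\geq2$, apply induction to the components of $T-V(S)$.
\end{proof}

Fix such a partition. We color the forks one at a time in order of level. Within a fork we color the stem from the top, and then $a_1,b_1,a_2,b_2,\dots$ in this order.

For a vertex $e$ of a fork $S$, let $D_j(e)$ be the set of descendants of $e$ in $S$ at distance $j$. Let $N_2(e)$ be the set of all vertices of $S$ at distance $2$ from $e$. Then $|D_j(e)|\leq2$ and $|N_2(e)|\leq3$. Define two more sets, each of size at most $2$:
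\[
\begin{array}{l|l|l}
&E(e)&E'(e)\\\hline
e\text{ on the stem (including }z)&D_3(e)&D_2(e)\\
e\in\{a_1,b_1\}&D_2(e)\cup D_3(e)&\emptyset\\
e=a_j,\ j\geq2&D_3(e)\cup\{b_1\}&D_2(e)\\
e=b_j,\ j\geq2&D_3(e)\cup\{a_1\}&D_2(e)
\end{array}
\]
We impose the following local rules.
\begin{itemize}
\item[(F0)] A light child of $e$ avoids $e$ and the vertices of $E(e)$.
\item[(F1)] A vertex avoids its ancestors at distances $1$, $2$, and $4$ that lie in its own fork, except that $a_3$ and $b_3$ need not avoid the one at distance $4$.
\item[(F2)] $b_j$ avoids $a_j$ for $j\in[3]$.
\item[(F3)] $a_j$ avoids $b_1$, and $b_j$ avoids $a_1$, for $j\geq3$.
\item[(F4)] $a_3$ does not copy $(b_1,z)$, and $b_3$ does not copy $(a_1,z)$.
\end{itemize}
Rules (F1)--(F4) forbid at most four colors at any vertex, and none at the top of a fork. The only case needing comment is $b_3$. It avoids $b_2,b_1,a_3,a_1$, and (F4) adds a color only when $b_2\sim a_1$.

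By (F1)--(F3), the vertices of $E(e)$ have distinct colors, and so do those of $E'(e)$. For $x$ in either set, let $\hat x$ be the neighbor of $x$ on the path to $e$. For a color $\alpha$, put
\begin{align*}
A_e(\alpha)&=\begin{cases}\phi(\hat x)&\text{if $\alpha=\phi(x)$ with $x\in E(e)$,}\\ \phi(e)&\text{otherwise,}\end{cases}\\
B_e(\alpha)&=\begin{cases}\phi(\hat x)&\text{if $\alpha=\phi(x)$ with $x\in E'(e)$,}\\ \phi(e^1)&\text{otherwise.}\end{cases}
\end{align*}
The rule for guards is as follows.
\begin{itemize}
\item[(G)] A vertex $v$ avoids $A_e(\phi(v^1))$ and $B_e(\phi(v^1))$ for each of its guards $e$.
\end{itemize}
Either $\phi(e)\in\phi(E(e))$ or $A_e(\phi(e))=\phi(e)$. Hence, at a light child of $e$, rule (F0) forbids at most two colors besides $A_e(\phi(e))$.

\begin{lemma}\label{lem:pairs}
Let $S$ be a fork satisfying {\rm(F1)--(F4)}, such that the light children of its vertices satisfy {\rm(F0)}. Let $e\in S$ be a guard of $v$, and let $\alpha=\phi(v^1)$. Suppose that $v$ avoids $A_e(\alpha)$, and that it avoids $B_e(\alpha)$ if $\alpha\in\phi(N_2(e))$. Then $v$ copies none of the following pairs:
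\begin{itemize}
\item[\rm(P1)] $(x,e)$, where $x$ is a child of $e$;
\item[\rm(P2)] $(e^2,e^1)$, where $e^2\in S$;
\item[\rm(P3)] $(x,x^1)$, where $x\in D_2(e)\cup D_3(e)$;
\item[\rm(P4)] $(b_1,z)$ if $e$ is on the leg of $a_1$, and $(a_1,z)$ if $e$ is on the leg of $b_1$.
\end{itemize}
If $v$ avoids $B_e(\alpha)$, then it also copies no pair
\begin{itemize}
\item[\rm(P5)] $(x,e^1)$, where $e^1\in S$ and $x$ is a light child of $e^1$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we assume that $\alpha$ is the color of the first vertex of the pair, and check that $v$ avoids the second.

(P1) It suffices to show that $x\not\sim y$ for all $y\in E(e)$, since then $A_e(\alpha)=\phi(e)$. If $x$ is a light child, this is (F0). Otherwise, either $y$ is a descendant of $x$ at distance $1$ or $2$, and (F1) applies, or $\{x,y\}$ is $\{a_j,b_1\}$ or $\{b_j,a_1\}$ with $j\geq3$, and (F3) applies.

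(P2) The vertex $e^2$ lies in $N_2(e)$ and is the ancestor at distance $4$ of every vertex of $E'(e)$. As $a_3,b_3\notin E'(e)$, rule (F1) gives $B_e(\alpha)=\phi(e^1)$.

(P3) Here $\hat x=x^1$, and $x$ lies in $E(e)$ or in $E'(e)\subseteq N_2(e)$.

(P4) Say $e=a_j$. If $j\geq2$, then $b_1\in E(e)$ and $A_e(\alpha)=\phi(z)$. If $j=1$, then $b_1\in N_2(e)$ and $B_e(\alpha)=\phi(z)$.

(P5) We have $E'(e)\subseteq D_3(e^1)\subseteq E(e^1)$, so (F0) for $x$ gives $B_e(\alpha)=\phi(e^1)$.
\end{proof}

Excluding these pairs severely restricts the shape of a repetitive path.

\begin{lemma}\label{lem:shape}
In a proper coloring, consider a repetitive path in normal form with $g\geq1$. Suppose that the fork $S$ containing $t_0$ satisfies {\rm(F1)--(F4)}, and that no vertex with a guard $e\in S$ copies one of the corresponding pairs {\rm(P1)--(P4)}. Then $t_0t_1$ is heavy, $t_0x_1$ is light, and one of the following holds:
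\begin{itemize}
\item[\rm(a)] $t_1$ is a guard of $t_p$, and $t_p$ copies $(x_1,t_0)$, a pair of type {\rm(P5)} for this guard;
\item[\rm(b)] $i\geq3$, the vertices $t_0,\dots,t_{i+1}$ lie in $S$, and no edge $t_jt_{j+1}$ with $j\in[i,p-1]$ reads the same word as $t_0t_1$ or $t_1t_2$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:twins}, $t_p$ copies $(x_1,t_0)$. So $t_0t_1$ is heavy by (P1). Suppose $t_0x_1$ is also heavy. Then $t_0=z$ and, say, $t_1=a_1$ and $x_1=b_1$. By (P4), $t_p$ has no guard in $S$, so $t_p=a_p$. But $a_p$ cannot copy $(b_1,z)$, by (F1) if $p=2$, by (F4) if $p=3$, and by (F3) if $p\geq4$. Hence $t_0x_1$ is light.

If $t_1t_2$ is light, then (a) holds. Assume it is heavy. If $t_jt_{j+1}$ is light for some $j\in[2,i]$, take the least such $j$. Then $t_{p+j-1}$ has the guard $t_j$ and copies $(t_{j-2},t_{j-1})$, contrary to (P2). So $t_0,\dots,t_{i+1}\in S$.

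For $j\in[i,p-1]$, the vertex $x_{p-j}$ has the guard $t_0$ and copies $(t_{j+1},t_j)$. Taking $j=i$, we get $i\geq3$ from (P3). The last assertion of (b) holds because (P1) and (P3) prevent $x_{p-j}$ from copying $(t_1,t_0)$ or $(t_2,t_1)$.
\end{proof}

Outcome (b) can be excluded at a cost independent of $k$. Call $v$ a \emph{follower} of a two-letter word $\omega$ if $v^2v^1$ reads $\omega$. For use in the next section, we allow restrictions to be placed on only some of the vertices.

\begin{lemma}\label{lem:follow}
Let $d\in\{1,2\}$. Suppose that a tree is being colored properly, parents before children, and that each vertex is declared \emph{free} or not before it is colored. One can forbid at most $d+3$ colors at each free vertex, depending only on the colors and declarations of its proper ancestors, so that the following holds.

Let $w_0\dots w_{p+q}$ be a vertical path with $p,q\geq2$ and $w_{p+j}\sim w_j$ for $j\in[0,q]$. Let $w_0w_1$ read $\omega$, let $J$ be the set of $j\in[0,p-1]$ for which $w_jw_{j+1}$ reads $\omega$, and let $r=|J|$. If $J\subseteq[0,q]$, then at least $\max(1,r-1)$ of the vertices $w_{p+2},\dots,w_{p+q}$ are followers of $\omega$, and fewer than $\max(1,r-d)$ of these followers are free.
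\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all} (assuming Lemma~\ref{lem:follow})]
Impose (F0)--(F4), (G), and the restrictions of Lemma~\ref{lem:follow} with $d=1$ and all vertices free. A light child loses at most $2k+2+4$ colors. Any other vertex has level at most $k-1$ and loses at most $2(k-1)+4+4$ colors. So lists of size $2k+7$ suffice. The coloring is proper by (F0) and (F1).

Suppose there is a repetitive path, in normal form. If $g=0$ and $p=2$, then $t_2$ copies $(t_1,t_0)$ and $t_3$ copies $(t_2,t_1)$. By (P1), both $t_0t_1$ and $t_1t_2$ are heavy, and $t_2\sim t_0$ contradicts (F1).

In all other cases $i\geq3$, and no edge $t_jt_{j+1}$ with $j\in[i,p-1]$ reads the same word as $t_0t_1$. This is clear if $g=0$, and follows from Lemmas~\ref{lem:pairs} and~\ref{lem:shape} if $g\geq1$. Apply Lemma~\ref{lem:follow} with $w_j=t_j$ and $q=i-1$. As $d=1$ and all vertices are free, its two conclusions contradict each other.
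\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:follow}]
Fix $\omega$, and let $c_1,c_2,\dots$ be the colors of its followers along a path from the root. Call an index free if its follower is free. An \emph{$r$-run} is an interval of indices $n>r$ that all satisfy $c_n=c_{n-r}$. We shall ensure that
\begin{equation}\label{eq:run}
\text{for all $r\geq1$, every $r$-run has fewer than $\max(1,r-d)$ free indices.}
\end{equation}
The restrictions on a term will depend only on earlier terms and their declarations, and a vertex follows at most one word. So this can be done for all words and all paths at once.

At a free index, forbid the preceding $d+1$ terms. This handles $r\leq d+1$. For $r\geq d+2$, let $\mu_r$ be the number of free indices in the longest $r$-run ending at the latest index, with $\mu_r=0$ if there is no such run. It is enough to maintain
\[
\Phi:=\sum_{r\geq d+2,\ \mu_r\geq1}2^{\mu_r-r+d}<1.
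\]
Initially $\Phi=0$. A term that is not free leaves each $\mu_r$ unchanged or resets it to $0$, so it does not increase $\Phi$. At a free index $n$, let $\Phi_c$ be the value that results from $c_n=c$. Each $r$ contributes only when $c=c_{n-r}$, so
\[
\sum_c\Phi_c\leq2\Phi+\sum_{r\geq d+2}2^{1-r+d}=2\Phi+1<3.
\]
At most two colors $c$ have $\Phi_c\geq1$, and we forbid them too. This proves~\eqref{eq:run}.

Now take a path as in the statement, and call $j$ an \emph{occurrence} if $w_jw_{j+1}$ reads $\omega$. An index $j\in[0,q-1]$ is an occurrence if and only if $j+p$ is. Hence $[j,j+p-1]$ contains exactly $r$ occurrences for each $j\in[0,q]$. The followers in question are the vertices $w_{p+j+2}$ where $j\in[0,q-2]$ is an occurrence. There are at least $\max(1,r-1)$ of them, since $0\in J\subseteq[0,q]$ and, by properness, $q-1$ and $q$ are not both occurrences. Each such $w_{p+j+2}$ comes exactly $r$ followers after $w_{j+2}$ and has the same color. So these followers form an $r$-run, and~\eqref{eq:run} applies.
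\end{proof}

\section{Lists of size $2k+1$}\label{sec:exact}

Let $k\geq200$, and keep the partition and notation of Section~\ref{sec:all}. The idea for saving colors is this. When $\alpha\notin\phi(N_2(e))$, forbidding $B_e(\alpha)$ at $v$ serves only to exclude outcome (a) of Lemma~\ref{lem:shape}. In that outcome, the colors just above $v$ appear in reverse order just below $e^1$. Vertices of small level have many colors to spare, so we can keep certain words from appearing there. If $v$ sees the reverse of such a word above it, it can safely ignore $B_e$ for many guards $e$.

\subsection*{The rules}

A vertex is \emph{shallow} if its level is at most $62$, and \emph{deep} otherwise.

Each guard $e$ of $v$ with $\lambda(e)\leq9$ gives $v$ up to three \emph{special words}. These are the words read by $xx^1$ for $x\in D_4(e)$ and, if $v$ is at distance at least $3$ from $e$, the word read by the two vertices following $e$ on the path to $v$. So $v$ has at most $30$ special words. Their first letters are the \emph{special colors} of $v$.

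If $\lambda(v)\geq11$, let $W(v)$ be the vertical path formed by the ancestors of $v$ of level at most $10$. A word $\beta\gamma\delta$ is \emph{marked} for $v$ if it is read by a vertical subpath $ww'w''$ of $W(v)$ such that $w'w''$ is one of the last two edges of $W(v)$ reading $\gamma\delta$ downwards. At most two marked words end with any given $\gamma\delta$.

A deep vertex $v$ may have the following \emph{alarms}:
\begin{itemize}
\item[(A1)] $\phi(v^1)$ is a special color of $v$;
\item[(A2)] $v^3v^2v^1$ reads a word marked for $v$;
\item[(A3)] $v^1\sim v^j$ for some $j\in[2,7]$;
\item[(A4)] $v^2v^1$ reads the same word as $v^{j+1}v^j$ for some $j\geq2$ with $\lambda(v^{j+1})\geq10$.
\end{itemize}
Declare a vertex free if it is shallow or has an alarm. A deep vertex $v$ \emph{waives} its guard $e$ if $\phi(v^1)\notin\phi(N_2(e))$ and one of the following holds:
\begin{itemize}
\item $\lambda(e)\in[0,9]$ and $v$ has alarm (A4);
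\item $\lambda(e)\in[11,55]$ and $v$ has one of the alarms (A1)--(A3).
\end{itemize}
We again color the forks in order of level, now under these rules.
\begin{itemize}
\item[(R1)] For each guard $e$ of level at most $k-2$, the vertex $v$ avoids $A_e(\phi(v^1))$. Unless it waives $e$, it also avoids $B_e(\phi(v^1))$.
\item[(R2)] Forks of level at most $k-2$ satisfy (F1)--(F4), and the light children of their vertices satisfy (F0).
\item[(R3)] The edge $v^1v$ reads no special word of $v$, and $v$ does not copy $(v^{j+1},v^j)$ for any $j\in[6]$.
\item[(R4)] Free vertices obey the restrictions of Lemma~\ref{lem:follow} with $d=2$.
\item[(R5)] A shallow vertex $v$ avoids $v^1,\dots,v^6$, its special colors, and the vertices of $N_2(e)$ for each of its guards $e$. If moreover $\lambda(v)\geq11$, then $vv^1v^2$ reads no word marked for $v$. In a fork of shallow vertices, $a_2$ avoids $b_1$ and $b_2$ avoids $a_1$.
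\end{itemize}

At a shallow vertex, the five rules forbid at most
\[
124+4+36+5+(6+30+186+2+1)=394\leq2k
\]
colors, so it can be colored.

Let $v$ be deep. By (R5), the sets $\phi(N_2(e))$ for the shallow guards $e$ of $v$ are pairwise disjoint, so at most one contains $\phi(v^1)$. If $v$ has one of (A1)--(A3), it therefore waives at least $44$ guards, while (R3) and (R4) forbid at most $41$ colors. Otherwise (R3) forbids nothing. In that case, if $v$ has (A4), it waives at least $9$ guards while (R4) forbids at most $5$ colors; and if not, (R4) forbids nothing either. Consequently (R1), (R3), and (R4) together forbid at most
\begin{equation}\label{eq:count}
2\min(\lambda(v),k-1)\text{ colors, and at most }2\min(\lambda(v),k-1)-3\text{ if $v$ is free.}
\end{equation}
Rule (R2) adds at most four colors if $\lambda(v)\leq k-2$, and at most two if $v$ is the top of a fork of level $k-1$. So all these vertices can be colored from lists of size $2k+1$.

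\subsection*{The last two levels}

For a remaining vertex $v$, call a color of its list \emph{available} if it differs from $\phi(v^1)$ and is allowed by (R1), (R3), and (R4). The available colors are known once $v^1$ and all forks of level at most $k-2$ are colored. By~\eqref{eq:count}, there are at least two, and at least five if $v$ is free. We use only available colors, and may thus ask $v$ to avoid one more color, or four more if it is free.

Take a fork of level $k-1$ and put $a_0=b_0=z$. Color the rest of its stem, and continue as follows.
\begin{enumerate}
\item Color $a_1$, and let $b_1$ avoid $a_1$.
\item Do the following for $n=1$ and then for $n=2$. Suppose first that $\phi(a_{n-1})$ is available for $a_{n+1}$ or $\phi(b_{n-1})$ is available for $b_{n+1}$. Name the legs so that the latter holds; the conditions imposed so far are symmetric in the legs. Give $b_{n+1}$ the color of $b_{n-1}$, say that the fork \emph{folds at $n$}, and go to Step~3. If neither color is available, color $a_{n+1}$ and $b_{n+1}$ thus:
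\begin{itemize}
\item if $n=1$ or $a_2\sim b_2$, then $a_{n+1}$ avoids $b_1$ and $b_{n+1}$ avoids $a_1$;
\item otherwise, $a_3$ avoids $b_2$ and $b_3$ avoids $a_3$.
\end{itemize}
\item Each remaining $a_j$ avoids $a_{j-2}$. Then each remaining $b_j$ avoids $a_3$.
\item For $j\geq1$, the light children of $a_j$ avoid $a_{j-1}$. For $j\geq0$, the light children of $b_j$ avoid $b_{j+1}$, except that they avoid $a_1$ instead if the fork folds at $j$.
\end{enumerate}
In Steps~3 and~4 we also require:
\begin{itemize}
\item[(C1)] If the fork folds at $n$, all children of $b_{n+1}$ avoid $a_1,a_2,a_3$.
\item[(C2)] A free descendant of $z$ at distance at least $5$ from $z$ avoids its ancestor in $\{a_2,b_2\}$.
\end{itemize}
The vertices in (C1) are free by (A3), and are at distance at most $4$ from $z$. So all these requirements can be met. By Lemma~\ref{lem:partition}, every vertex is now colored, and the coloring is proper.

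\subsection*{The coloring is nonrepetitive}

For the rest of the paper, suppose that $P$ is a repetitive path in normal form. If $i\geq2$, then $t_{p+1}$ copies $(t_0,t_1)$. Thus (R3) gives
\begin{equation}\label{eq:short}
i=1\quad\text{or}\quad p\geq7.
\end{equation}
By the definition of waiving, Lemma~\ref{lem:pairs} excludes (P1)--(P4) for all guards of level at most $k-2$. So Lemma~\ref{lem:shape} applies whenever $g\geq1$ and $\lambda(t_0)\leq k-2$. We need two further facts.

\begin{lemma}\label{lem:waive}
If $g\geq1$ and $\lambda(t_0)\leq k-2$, then outcome {\rm(a)} of Lemma~\ref{lem:shape} does not occur.
\end{lemma}

\begin{lemma}\label{lem:last}
If $g\geq1$ and $\lambda(t_0)=k-1$, then $g=1$ and $i\geq2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact} (assuming Lemmas~\ref{lem:waive} and~\ref{lem:last})]
Put $c=1$ if $\lambda(t_0)\leq9$, and $c=0$ otherwise. We claim that $i\geq3+c$ and that no edge $t_jt_{j+1}$ with $j\in[i,p-1]$ reads the same word as $t_ct_{c+1}$.

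Suppose first that $g\leq1$ and $i\geq2$. Then $i\geq6$ by~\eqref{eq:short}. The only possible $j$ is $p-1$, and by (R3) the edges $t_{p-1}t_p$ and $t_{p+c}t_{p+c+1}$ read different words. The claim follows from~\eqref{eq:twins}. In the remaining cases $g\geq1$. Also $\lambda(t_0)\leq k-2$, by Lemma~\ref{lem:last} and because $t_0$ has a child. So outcome (b) of Lemma~\ref{lem:shape} holds. This gives the claim unless $c=1$ and $i=3$. But then $x_{g-1}x_g$ reads $\phi(t_4)\phi(t_3)$, a special word of $x_g$ given by its guard $t_0$, contrary to (R3).

Apply Lemma~\ref{lem:follow} with $w_j=t_{j+c}$ and $q=i-1-c$, so that $t_ct_{c+1}$ reads $\omega$. The hypothesis $J\subseteq[0,q]$ follows from the claim; when $c=1$, note also that $t_pt_{p+1}$ does not read $\omega$, as $t_p\sim t_0\not\sim t_1$.

On a vertical path, at most one follower of $\omega$ is not free. Indeed, such a follower is deep, so every later follower has alarm (A4). If $r\geq3$, then at least $r-2$ of the followers in Lemma~\ref{lem:follow} are free, a contradiction. Hence $r\leq2$, and the lemma says that the follower $v=t_{p+c+2}$ is not free. So $v$ is deep and has no alarm.

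The absence of (A4) gives $\lambda(t_c)\leq9$. Thus $c=1$, and $t_0t_1t_2$ lies in $W(v)$. Since $\lambda(t_p)\geq60$, the path $W(v)$ ends above $t_p$. As $r\leq2$, the edge $t_1t_2$ is one of the last two edges of $W(v)$ reading $\omega$. So $t_0t_1t_2$ reads a word marked for $v$. The same word is read by $t_pt_{p+1}t_{p+2}=v^3v^2v^1$. Hence $v$ has alarm (A2), a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:waive}]
Suppose that (a) occurs, and put $e=t_1$ and $v=t_p$. By (P5), $v$ waives $e$. Hence $\lambda(t_0)=\lambda(e)\leq55$ and $\lambda(v)\geq63$, so $p\geq9$.

No vertex of $E(e)$ has the color of $t_0$. For descendants of $e$ this follows from (R5). Any other member of $E(e)$ is the first vertex of one leg, with $t_0$ on the other leg, and then (F2), (F3), or the last part of (R5) applies. So $A_e(\phi(t_0))=\phi(e)$. If $i\geq2$, then $t_{p+1}$ copies $(t_0,e)$, contrary to (R1). Therefore $i=1$, and~\eqref{eq:twins} becomes
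\[
x_j\sim v^j\qquad(1\leq j\leq p-1).
\]

Suppose $\lambda(e)\leq9$. Then $v$ has alarm (A4), witnessed by some $j\geq2$. We have $j+1\leq p-1$ since $\lambda(v^{j+1})\geq10$. So $x_jx_{j+1}$ reads the same word as $x_1x_2$. This is a special word of $x_{j+1}$, given by its guard $t_0$, contrary to (R3).

Suppose instead that $\lambda(e)\in[11,55]$. Then all proper descendants of $t_0$ have the same special words and the same marked words, and $x_1,\dots,x_7$ are shallow. If $v$ has (A1), then $x_1$ has a special color. If $v$ has (A2), then $x_3x_2x_1$ reads a marked word. If $v$ has (A3), then $x_j\sim x_1$ for some $j\in[2,7]$. Each of these contradicts (R5).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
Vertices of level $k$ are childless, so all interior vertices of $P$ lie in the fork of $t_0$. Since $t_0$ has two children, it is $z$ or lies on a leg. Thus $t_1$ lies on a leg.

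Suppose that $t_0x_1$ is light. Then $g=1$, and we must exclude $i=1$, which would mean $x_1\sim t_1$ and $t_2\sim t_0$. By Steps~2--4, no child of $a_j$ has the color of $a_{j-1}$. So $t_0=b_j$ and $t_1=b_{j+1}$ for some $j\geq0$. By Step~4, the fork folds at $j$. Then $t_2$ copies $(b_{j-1},b_j)$, contrary to (R3).

It remains to rule out that $t_0x_1$ is heavy. In that case $t_0=z$ and $\{x_1,t_1\}=\{a_1,b_1\}$. If $i\geq3$, then $t_{p+2}$ has alarm (A4), and $t_{p+2}\sim t_2$ contradicts (C2). If $i\leq2$ and $p\geq7$, then $x_3\sim t_{p-3}$ and $x_{p-3}\sim t_3$, and these are all interior vertices. So $b_{p-3}\sim a_3$ with $p-3\geq4$, contrary to Step~3.

By~\eqref{eq:short}, we are left with $i=1$ and $2\leq p\leq6$. Let $a'_j$ and $b'_j$ be the vertices of $P$ at distance $j$ from $z$ on the sides of $a_1$ and $b_1$, respectively. Then $a'_j\sim b'_{p-j}$ for $j\in[p-1]$. We have $a'_j=a_j$ and $b'_j=b_j$ whenever $j=1$ or $j\leq p-2$. Moreover, $t_{p-1}$ is interior and $t_{p-1}\sim x_1$, so
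\begin{equation}\label{eq:cross}
a_{p-1}\sim b_1\quad\text{or}\quad b_{p-1}\sim a_1.
\end{equation}

Suppose the fork folds at $n$. If $p\leq n+1$, then Steps~1 and~2 contradict~\eqref{eq:cross}. If $p=n+2$, then the child $b'_{n+1}$ of $b_n$ has the color of $a_1$. But the light children of $b_n$ avoid $a_1$, and $b_{n+1}\sim b_{n-1}\not\sim a_1$. If $p\geq n+3$, then the child $b'_{n+2}$ of $b_{n+1}$ has the color of $a_{p-n-2}\in\{a_1,a_2,a_3\}$, contrary to (C1).

Finally, suppose the fork does not fold. Steps~1 and~2 contradict~\eqref{eq:cross} for $p\leq3$. For $p\in\{4,5,6\}$ we use that $a_j\sim b_{p-j}$ for $j\in[2,p-2]$.
\begin{itemize}
\item Let $a_2\sim b_2$. For $p=4$, Step~2 contradicts~\eqref{eq:cross}. For $p=5$, we get $a_3\sim b_2\sim a_2$, contrary to properness. For $p=6$, we get $a_4\sim b_2\sim a_2$, contrary to Step~3.
\item Let $a_2\not\sim b_2$. This excludes $p=4$. Step~2 gives $a_3\not\sim b_2$ and $a_3\not\sim b_3$, which exclude $p=5$ and $p=6$.
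\end{itemize}
Thus $t_0x_1$ is not heavy, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGHR} N.~Alon, J.~Grytczuk, M.~Ha{\l}uszczak, and O.~Riordan. Nonrepetitive colorings of graphs. \emph{Random Structures Algorithms} 21 (2002), 336--346.
\bibitem{BGKNP} B.~Bre\v{s}ar, J.~Grytczuk, S.~Klav\v{z}ar, S.~Niwczyk, and I.~Peterin. Nonrepetitive colorings of trees. \emph{Discrete Math.} 307 (2007), 163--172.
\bibitem{DJKW} V.~Dujmovi\'c, G.~Joret, J.~Kozik, and D.~R. Wood. Nonrepetitive colouring via entropy compression. \emph{Combinatorica} 36 (2016), 661--686.
\bibitem{E} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{FOOZ} F.~Fiorenzi, P.~Ochem, P.~Ossona de Mendez, and X.~Zhu. Thue choosability of trees. \emph{Discrete Appl. Math.} 159 (2011), 2045--2049.
\bibitem{GJKM} A.~G\k{a}gol, G.~Joret, J.~Kozik, and P.~Micek. Pathwidth and nonrepetitive list coloring. \emph{Electron. J. Combin.} 23(4) (2016), \#P4.40.
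\bibitem{GPZ} J.~Grytczuk, J.~Przyby{\l}o, and X.~Zhu. Nonrepetitive list colourings of paths. \emph{Random Structures Algorithms} 38 (2011), 162--173.
\bibitem{KM} J.~Kozik and P.~Micek. Nonrepetitive choice number of trees. \emph{SIAM J. Discrete Math.} 27 (2013), 436--446.
\bibitem{R} M.~Rosenfeld. Avoiding squares over words with lists of size three. arXiv:2611.26768, 2026.
\bibitem{RS} M.~Rosenfeld and A.~Shen. Local obstructions in sequences revisited. arXiv:2503.20529, 2025.
\bibitem{Thue} A.~Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid. Selsk. Skr. I. Mat. Nat. Kl. Christiania} 7 (1906), 1--22.
\bibitem{Wood} D.~R. Wood. Nonrepetitive graph colouring. \emph{Electron. J. Combin.} (2021), \#DS24.
\end{thebibliography}

\end{document}
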